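\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Bop}{\mathcal{B}(L^2(G))}
\newcommand{\Bsupp}[1]{\mathcal{B}_{#1}(L^2(G))}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\tHar}{\tilde{\mathcal{H}}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Hilbert}{\mathfrak{H}}
\newcommand{\thet}{\hat{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\VN}{\operatorname{VN}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newenvironment{remarks}{\begin{rems}\leavevmode\begin{enumerate}}{\end{enumerate}\end{rems}}

\title{Harmonic operators: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

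\begin{document}
\maketitle

\begin{abstract}
A normalized positive definite function $\sigma$ on a locally compact group
$G$ acts on $\Bop$, and the fixed points of this action are called
$\sigma$-harmonic operators. Under additional hypotheses, M.\ Neufang and
V.\ Runde identified them with the von Neumann algebra generated by
$L^\infty(G)$ and the $\sigma$-harmonic functionals, and with the operators
supported in the subgroup $\sigma^{-1}(\{1\})$. We give a short proof of both
descriptions that works for all $G$ and all $\sigma$. It rests on one norm
estimate and the double commutant theorem, and requires neither spectral
synthesis nor duality theory for crossed products.
\end{abstract}

\section*{Introduction}

Consider a locally compact group $G$ and a continuous positive definite
function $\sigma$ on $G$ with $\sigma(e)=1$. Multiplication by $\sigma$ on the
Fourier algebra $A(G)$ has an adjoint, which acts on the group von Neumann
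algebra $\VN(G)$. The space $\Har_\sigma$ of its fixed points, the
\emph{$\sigma$-harmonic functionals}, was investigated by C.-H.\ Chu and
A.\ T.-M.\ Lau (\cite{CL}). M.\ Neufang, Z.-J.\ Ruan, and N.\ Spronk extended
this adjoint to a map $\thet(\sigma)$ on $\Bop$ (\cite{NRS}). The fixed points
of the extension are the \emph{$\sigma$-harmonic operators} of M.\ Neufang and
V.\ Runde (\cite{NR}); they form a space $\tHar_\sigma$.

The main theorem of \cite{NR} concerns the identities
\begin{equation}\label{main}
  \tHar_\sigma=(\Har_\sigma\cup L^\infty(G))''=\Bsupp{G_\sigma},
\end{equation}
where the last space consists of the operators with support in
$G_\sigma:=\sigma^{-1}(\{1\})$. It asserts the first identity if
$\sigma\in A(G)$, and both identities if $G$ has the approximation property
(\cite[Theorem 4.8]{NR}). The proof uses two theorems of M.\ Takesaki and
N.\ Tatsuuma, namely the classification of translation invariant von Neumann
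subalgebras of $L^\infty(G)$ (\cite{TT1}) and spectral synthesis for closed
subgroups (\cite{TT2}). It also uses Chu and Lau's description of
$\Har_\sigma$, the Ryll-Nardzewski fixed point theorem, and a calculation with
infinite operator matrices.

Two other approaches have since been found. M.\ Kalantar, M.\ Neufang, and
Z.-J.\ Ruan obtained the first identity without restrictions from a theorem on
locally compact quantum groups (\cite{KNR}); their proof depends on the
characterization of a crossed product as a fixed point algebra. For second
countable $G$, M.\ Anoussis, A.\ Katavolos, and I.\ G.\ Todorov gave a short
derivation of the first identity, and their results yield the second one as
well (\cite{AKT2}). That derivation takes as input spectral synthesis for
subgroups and the annihilation formula \cite[Theorem 3.2]{AKT1}, which was
later reproved by D.\ Andreou by means of crossed products of dual operator
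spaces (\cite{And}).

The purpose of this note is to prove (\ref{main}), for all $G$ and $\sigma$,
without any of these tools. The idea is as follows. Let $P_E$ denote
multiplication by the indicator function of $E\subset G$. If $U$ and $W$ are
small neighborhoods of points $a$ and $b$, then $\thet(\phi)$ acts on the block
$P_UTP_W$ of an operator $T$ almost as the scalar $\phi(ab^{-1})$. Hence this
block vanishes when $ab^{-1}$ is outside the support of $T$. An operator
supported in a subgroup $H$ thus has no block connecting a union of right
cosets of $H$ with its complement, and the double commutant theorem places it
in the algebra generated by $L^\infty(G)$ and the translations from $H$.

Our contribution is the proof, and its steps have antecedents. Describing an
operator through its vanishing blocks goes back to W.\ Arveson (\cite{Arv}).
For second countable groups, the relation between this description and the
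support used in \cite{NR} was determined in \cite[Section 3]{AKT2} with the
help of the annihilation formula; Proposition \ref{blocks} below is the half
of that relation which we need, proved directly. Localization by spectral
projections is familiar from the study of fixed points of completely positive
maps with commuting coefficients (see \cite{LW} and \cite[Section 4]{Mag}).
The passage from vanishing blocks to commutation with functions constant on
cosets occurs, for second countable groups, in the work of J.\ Ludwig and
L.\ Turowska (\cite[Remark 4.2]{LT}). Finally, the two easy inclusions in the
proof of Theorem \ref{thm} are obtained as in
\cite[Propositions 4.2 and 4.3]{NR}; we give the arguments in full.

Section \ref{prelim} sets up the notation and constructs $\thet$. Section
\ref{support} deals with supports, and (\ref{main}) is deduced in Section
\ref{harmonic}.

\section{Preliminaries}\label{prelim}

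We fix a left Haar measure on a locally compact group $G$, on which no
countability condition is imposed. The algebra $L^\infty(G)=L^1(G)^\ast$ is
identified with the maximal abelian subalgebra of $\Bop$ formed by the
multiplication operators $M_f$. For a Borel set $E\subset G$, we put
$P_E:=M_{1_E}$. By the regularity of Haar measure, $P_E$ is the strong limit of
the projections $P_K$ as $K$ increases through the compact subsets of $E$.

Left translation is written $(\lambda(s)f)(x):=f(s^{-1}x)$, so that
$\VN(G)=\lambda(G)''$. For a closed subgroup $H$ of $G$, put
\[
  \M_H:=(\lambda(H)\cup L^\infty(G))''.
\]
Because $\lambda(s)M_f=M_{\lambda(s)f}\lambda(s)$, the operators
$M_f\lambda(s)$ with $f\in L^\infty(G)$ and $s\in H$ span a unital
$^\ast$-algebra, which is therefore $w^\ast$-dense in $\M_H$. Because
$L^\infty(G)$ is maximal abelian, we also have
\begin{equation}\label{commutant}
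  \M_H'=\{M_f : f\in L^\infty(G),\ \lambda(s)f=f \text{ for all } s\in H\}.
\end{equation}
As is well known, $\M_G=\Bop$. (This is also the case $H=G$ of Lemma
\ref{invariant}, whose proof uses nothing beyond (\ref{commutant}).)

The Fourier--Stieltjes algebra $B(G)$ is the algebra of coefficient functions
$\phi=\langle\pi(\cdot)\xi,\eta\rangle$ of continuous unitary representations
$\pi$ of $G$. The coefficient functions of $\lambda$ form the Fourier algebra
$A(G)$, an ideal of $B(G)$ without common zeros (\cite{Eym}). The set $P^1(G)$
of continuous positive definite functions with value $1$ at $e$ consists of the
functions $\sigma=\langle\pi(\cdot)\xi,\xi\rangle$ with $\|\xi\|=1$. For such a
function, $\sigma(x)=1$ holds exactly when $\pi(x)\xi=\xi$, so that $G_\sigma$
is a closed subgroup.

We next describe $\thet$. A bounded continuous function $\bxi$ from $G$ to a
Hilbert space $\Hilbert$ gives an operator
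\[
  V_{\bxi}\colon L^2(G)\to L^2(G,\Hilbert)=L^2(G)\otimes\Hilbert,
  \qquad (V_{\bxi}g)(x):=g(x)\bxi(x).
\]
It depends linearly on $\bxi$, satisfies
$V_{\bxi}M_f=(M_f\otimes1)V_{\bxi}$, and has the adjoint
$(V_{\bxi}^\ast F)(x)=\langle F(x),\bxi(x)\rangle$. For Borel sets $E$, clearly
\begin{equation}\label{norm}
  \|(P_E\otimes1)V_{\bxi}\|\le\sup_{x\in E}\|\bxi(x)\|.
\end{equation}
Vectors $\xi,\eta\in\Hilbert$ may be regarded as constant functions, and then
\begin{equation}\label{constant}
  V_\eta^\ast(T\otimes1)V_\xi=\langle\xi,\eta\rangle T\qquad(T\in\Bop).
\end{equation}
For $\phi=\langle\pi(\cdot)\xi,\eta\rangle\in B(G)$, put
$\bxi(x):=\pi(x^{-1})\xi$ and $\bet(x):=\pi(x^{-1})\eta$. Then
$\langle\bxi(y),\bet(x)\rangle=\phi(xy^{-1})$, and we define
\begin{equation}\label{theta}
  \thet(\phi)(T):=V_{\bet}^\ast(T\otimes1)V_{\bxi}\qquad(T\in\Bop).
\end{equation}
This is a normal $L^\infty(G)$-bimodule map, and
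$\langle\bxi(s^{-1}x),\bet(x)\rangle=\phi(s)$ shows that
\begin{equation}\label{eigen}
  \thet(\phi)(M_f\lambda(s))=\phi(s)M_f\lambda(s)
  \qquad(f\in L^\infty(G),\ s\in G).
\end{equation}
Since $\M_G=\Bop$, a normal map is determined by (\ref{eigen}). It follows that
$\thet(\phi)$ depends only on $\phi$ and that $\thet$ is a unital algebra
homomorphism. It also follows that $\thet(\phi)$ is the map used in \cite{NRS}
and \cite{NR}, i.e., the normal $L^\infty(G)$-bimodule extension of the
canonical action of $\phi$ on $\VN(G)$.

For $\sigma\in P^1(G)$, the spaces of harmonic operators and functionals are
\[
  \tHar_\sigma:=\{T\in\Bop:\thet(\sigma)(T)=T\}
  \quad\text{and}\quad
  \Har_\sigma:=\tHar_\sigma\cap\VN(G).
\]
As in \cite[Definition 3.1]{NR}, a point $s\in G$ lies \emph{outside the
support} $\supp T$ of $T\in\Bop$ if and only if some $\phi\in A(G)$ satisfies
$\thet(\phi)(T)=0$ and $\phi(s)\ne0$. For closed $F\subset G$, we write
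$\Bsupp{F}$ for the set of all $T$ with $\supp T\subset F$.

\section{The support of an operator and its blocks}\label{support}

We begin with the only estimate that is needed.

\begin{lemma}\label{local}
Suppose that $T\in\Bop$ and that $a,b\in G$ satisfy $ab^{-1}\notin\supp T$.
Then $P_UTP_W=0$ for some open neighborhoods $U$ of $a$ and $W$ of $b$.
\end{lemma}

\begin{proof}
Choose $\phi\in A(G)$ with $\thet(\phi)(T)=0$ and $c:=\phi(ab^{-1})\ne0$. After
rescaling $\phi$, we may take the functions $\bxi$ and $\bet$ in (\ref{theta})
to have unit vectors as values. Put
\[
  U:=\{x:\|\bet(x)-\bet(a)\|<|c|/3\},\qquad
  W:=\{y:\|\bxi(y)-\bxi(b)\|<|c|/3\},
\]
and $S:=P_UTP_W$. The bimodule property gives $\thet(\phi)(S)=0$. Since
$c=\langle\bxi(b),\bet(a)\rangle$, we get from (\ref{constant}) and
(\ref{theta}) that
\begin{align*}
  cS&=V_{\bet(a)}^\ast(S\otimes1)V_{\bxi(b)}-V_{\bet}^\ast(S\otimes1)V_{\bxi}\\
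    &=V_{\bet(a)-\bet}^\ast(S\otimes1)V_{\bxi(b)}
      +V_{\bet}^\ast(S\otimes1)V_{\bxi(b)-\bxi}.
\end{align*}
As $S=P_US=SP_W$, each of the last two terms has norm at most $|c|\,\|S\|/3$
by (\ref{norm}). Thus $\|S\|\le\frac23\|S\|$, and so $S=0$.
\end{proof}

Compactness turns this local statement into a global one:

\begin{proposition}\label{blocks}
Suppose that $T\in\Bop$ and that $E,F\subset G$ are Borel sets with
$EF^{-1}\cap\supp T=\varnothing$. Then $P_ETP_F=0$.
\end{proposition}

\begin{proof}
By regularity, we may suppose that $E$ and $F$ are compact. Fix $b\in F$. For
each $a\in E$, Lemma \ref{local} provides open sets $U\ni a$ and $W\ni b$ with
$P_UTP_W=0$. Finitely many of the sets $U$ cover $E$, and the intersection
$W_b$ of the corresponding sets $W$ is an open neighborhood of $b$ with
$P_ETP_{W_b}=0$. Finitely many of the sets $W_b$ cover $F$, whence $P_ETP_F=0$.
\end{proof}

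The next lemma is a standard smoothing argument. It allows us to work with
sets that are invariant everywhere, and not merely almost everywhere.

\begin{lemma}\label{invariant}
Suppose that $H$ is a closed subgroup of $G$ and that $T\in\Bop$ commutes with
$P_E$ for every Borel set $E$ with $HE=E$. Then $T\in\M_H$.
\end{lemma}

\begin{proof}
By (\ref{commutant}), we have to show that $T$ commutes with $M_f$ whenever
$f\in L^\infty(G)$ is fixed by $\lambda(H)$. Let $(k_\alpha)$ be an approximate
identity for $L^1(G)$, and use the duality between $L^\infty(G)$ and $L^1(G)$
to define
\[
  f_\alpha(x):=\langle f,\lambda(x)k_\alpha\rangle\qquad(x\in G).
\]
Then $f_\alpha$ is bounded and continuous, and $f_\alpha(sx)=f_\alpha(x)$ for
all $s\in H$ and all $x\in G$. So $f_\alpha$ is a uniform limit of linear
combinations of indicator functions of sets $E=f_\alpha^{-1}(B)$, with
$B\subset\mathbb{C}$ Borel, and these sets satisfy $HE=E$. Consequently, $T$
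commutes with $M_{f_\alpha}$. For $g\in L^1(G)$, we have
$\langle f_\alpha,g\rangle=\langle f,g\ast k_\alpha\rangle\to\langle f,g\rangle$.
Hence $M_{f_\alpha}\to M_f$ in the weak operator topology, and $T$ commutes
with $M_f$.
\end{proof}

\begin{proposition}\label{subgroup}
For every closed subgroup $H$ of $G$, we have $\Bsupp{H}\subset\M_H$.
\end{proposition}

\begin{proof}
Let $\supp T\subset H$, let $E$ be a Borel set with $HE=E$, and put
$F:=G\setminus E$. No right coset of $H$ meets both $E$ and $F$, so that
$EF^{-1}$ and $FE^{-1}$ are disjoint from $H$. Proposition \ref{blocks} yields
$P_ETP_F=0=P_FTP_E$, i.e., $P_ET=TP_E$. Now apply Lemma \ref{invariant}.
\end{proof}

\begin{remarks}
\item The reverse inclusion holds too. Given $s\notin H$, choose a compact
neighborhood $N$ of $e$ with $sNN^{-1}\cap H=\varnothing$. Then
$\phi:=\langle\lambda(\cdot)1_N,1_{sN}\rangle\in A(G)$ vanishes on $H$ but not
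at $s$, and $\thet(\phi)$ annihilates $\M_H$ by (\ref{eigen}). Thus
$\Bsupp{H}=\M_H$, without the approximation and separation properties assumed
in \cite[Proposition 4.7(b)]{NR}.
\item With $E=F=G$, Proposition \ref{blocks} says that only the zero operator
has empty support. This was proved in \cite{NR} for groups with the
approximation property and in \cite{AKT2} for second countable groups.
\end{remarks}

\section{Harmonic operators}\label{harmonic}

The following theorem contains both parts of \cite[Theorem 4.8]{NR}.

\begin{theorem}\label{thm}
For every locally compact group $G$ and every $\sigma\in P^1(G)$, we have
\[
  \tHar_\sigma=(\Har_\sigma\cup L^\infty(G))''
  =(\lambda(G_\sigma)\cup L^\infty(G))''=\Bsupp{G_\sigma}.
\]
In particular, $\tHar_\sigma$ is a von Neumann subalgebra of $\Bop$.
\end{theorem}

\begin{proof}
Write $H:=G_\sigma$. We claim that
\[
  \M_H\subset\tHar_\sigma\subset\Bsupp{H}\subset\M_H.
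\]
By (\ref{eigen}), the normal map $\thet(\sigma)$ fixes $M_f\lambda(s)$ for
$f\in L^\infty(G)$ and $s\in H$, which gives the first inclusion. For the
second, let $T\in\tHar_\sigma$ and $s\notin H$, and choose $\psi\in A(G)$ with
$\psi(s)\ne0$. Then $\phi:=\psi(1-\sigma)\in A(G)$ satisfies $\phi(s)\ne0$ and
\[
  \thet(\phi)(T)=\thet(\psi)\bigl(T-\thet(\sigma)(T)\bigr)=0,
\]
so that $s\notin\supp T$. The third inclusion is Proposition \ref{subgroup}.

The three spaces therefore coincide. Finally,
$\lambda(H)\subset\Har_\sigma\subset\tHar_\sigma=\M_H$ shows that
$(\Har_\sigma\cup L^\infty(G))''=\M_H$.
\end{proof}

\begin{remarks}
\item Chu and Lau's identity $\Har_\sigma=\lambda(G_\sigma)''$ is neither used
nor reproved here. The trivial inclusion $\lambda(G_\sigma)\subset\Har_\sigma$
is enough.
\item The proof applies equally to the common fixed points of a family
$\Sigma\subset P^1(G)$. One takes $H:=\bigcap_{\sigma\in\Sigma}G_\sigma$ and,
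for the second inclusion, chooses $\sigma\in\Sigma$ with $\sigma(s)\ne1$. This
gives the description of jointly harmonic operators from
\cite[Section 2]{AKT2}, with no need for second countability.
\end{remarks}

In \cite{NR}, a function $\sigma\in P^1(G)$ with $G_\sigma=\{e\}$ is called
\emph{adapted}. In this case, the theorem reads:

\begin{corollary}
If $\sigma\in P^1(G)$ is adapted, then
$\tHar_\sigma=L^\infty(G)=\Bsupp{\{e\}}$.
\end{corollary}

\end{document}
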